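\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bb}{\mathbb}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Nar}{\mathrm{Nar}}
\newcommand{\Str}{\mathrm{Str}}

\begin{document}

\title{The strong system property at $\aleph_{\omega^2+1}$ without Prikry forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson proved, from infinitely many supercompact cardinals, that the strong system property can hold at $\aleph_{\omega^2+1}$. We give a short, self-contained proof. The model is a submodel of an extension by a product of L\'evy collapses: we keep some coordinates of the generic filter in full, and keep the others only modulo finite changes.
\end{abstract}
\maketitle

\section{Introduction}

The strong system property is a strengthening of the tree property that small forcing cannot destroy. We give a new proof of the main consistency result of \cite{LH}.

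\begin{theorem}
If there are infinitely many supercompact cardinals, then there is a forcing extension in which $\aleph_{\omega^2+1}$ has the strong system property. In particular, in that extension this cardinal has the tree property, and retains it after any forcing of size less than $\aleph_{\omega^2}$.
\end{theorem}

\subsection*{Previous proofs}
Lambie-Hanson \cite{LH}, adapting an argument of Fontanella and Magidor \cite{FM}, uses the diagonal Prikry forcing with interleaved collapses of Magidor and Shelah \cite{MS94}. The simplest later treatment we know is due to Hayut and Magidor \cite[Section 4.1]{HM}. They prove the assertion about the tree property, using a version of Sinapova's diagonal supercompact Prikry forcing.

Both proofs need guiding generics and the Prikry property. In both, a branch through a narrow system first gives only a common stem. Conditions forcing an actual branch are then assembled in an $\omega$-step recursion, with a new narrow system at each step. Prikry-free models of the tree property at $\aleph_{\omega^2+1}$ are known \cite{GH,A26}, but those theorems assert neither the strong system property nor indestructibility under all small forcing.

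\subsection*{What is new}
We obtain the same conclusion from the same large cardinal hypothesis with a different, simpler forcing. There is no Prikry forcing, no guiding generic, no recursion on upper parts of conditions, and no assumption on cardinal arithmetic. After the usual Laver preparation, we add no $\omega_1$-sequences of ordinals.

The idea is as follows. A well-chosen collapse below the $n$th supercompact cardinal handles strong systems with a bounded number of relations. But the right choice depends on the forcing done above that cardinal, so the choices cannot be made by recursion on $n$. We therefore force with all candidates at once and choose afterwards. We keep the chosen collapses, and remember the unchosen ones only modulo finitely many $n$. The resulting model lies, for each $n$, inside a model where the $n$th choice works. A counting argument brings the branches back.

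\subsection*{Credit and prerequisites}
Systems come from Magidor and Shelah \cite{MS96}. Our four lemmas are versions of known arguments, and we prove all of them. Lemma~\ref{small} is the usual passage from names to systems \cite{MS96,LH}. Lemma~\ref{cc} is a case of a lemma of Unger \cite{U}. Lemmas~\ref{narrow} and~\ref{choose} follow arguments of Neeman \cite{N}, as presented in \cite{HM}. Adkisson \cite{A25}, inspired by \cite{GH}, used a larger product to make choices independent of later choices, for collapses below a single supercompact cardinal. A product of collapses modulo finite appears as an auxiliary forcing in \cite{FM,LH}. Our contribution is the construction in Section~\ref{model}, which makes these four lemmas suffice.

We use basic facts about products, projections and lifting embeddings (see \cite{C}), and Laver's theorem \cite{L}: if $\kappa$ is supercompact and $\chi<\kappa$ is regular, then some $\chi$-directed closed forcing of size $\kappa$ makes the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing. ``$\chi$-closed'' means that decreasing sequences of length less than $\chi$ have lower bounds.

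\section{Systems}

Throughout, $\mu$ is a singular cardinal of cofinality $\omega$ and $\lambda=\mu^+$. A \emph{node} is a pair $(\alpha,\xi)\in\lambda\times\mu$, and $\alpha$ is its \emph{level}. A \emph{tree order} on a set of nodes is a transitive relation $\lhd$ such that
\begin{itemize}
\item if $u\lhd v$, then $u$ has lower level than $v$;
\item any two predecessors of a node are comparable, that is, equal or related by $\lhd$.
\end{itemize}
A \emph{branch} is a set of pairwise comparable nodes. A set of nodes is \emph{cofinal} if its levels are unbounded in $\lambda$.

Let $I\subseteq\lambda$ be unbounded, and let $0<\tau_\alpha\le\mu$ for $\alpha\in I$. An indexed family of tree orders on $\bigcup_{\alpha\in I}\{\alpha\}\times\tau_\alpha$ is a \emph{system} if, for all $\alpha<\beta$ in $I$, some node on level $\beta$ has a predecessor on level $\alpha$ in one of the orders. The system is \emph{strong} if this always holds for every node on level $\beta$, and \emph{pointed} if it always holds for $(\beta,0)$. A branch of a system is a branch of one of its orders. The \emph{strong system property} at $\lambda$ says that every strong system with fewer than $\mu$ orders has a cofinal branch.

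For infinite cardinals $\nu<\mu$, consider two statements.
\begin{description}
\item[$\Nar(\nu)$] Every system of at most $\nu$ orders on $\lambda\times\nu$ has a cofinal branch.
\item[$\Str(\nu)$] Every pointed system of at most $\nu$ orders on $\lambda\times\mu$ has a cofinal branch.
\end{description}
We can renumber the levels of a system and pad them with isolated nodes. So $\Nar(\nu)$ also applies to systems on $I\times\tau$ for $\tau\le\nu$. Likewise, the strong system property follows if $\Str(\nu)$ holds for unboundedly many $\nu<\mu$.

If a condition $q$ forces that $\dot\lhd$ is a tree order on $\lambda\times\tau$, define
\[
u\lhd^q v\quad\Longleftrightarrow\quad q\Vdash u\mathrel{\dot\lhd}v .
\]
This is a tree order, since the levels of two comparable nodes determine how they compare. Moreover, $q$ forces each branch of $\lhd^q$ to be a branch of $\dot\lhd$.

\begin{lemma}\label{small}
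Each of $\Nar(\nu)$ and $\Str(\nu)$ is preserved by forcing of size at most $\nu$.
\end{lemma}

\begin{proof}
Suppose $p$ forces that $\langle\dot\lhd_i:i<\nu\rangle$ is a system of the relevant kind. The orders $\lhd_i^q$, for $i<\nu$ and $q\le p$, form a system of the same kind in the ground model. So some $\lhd_i^q$ has a cofinal branch, and $q$ forces that $\dot\lhd_i$ has one.
\end{proof}

\begin{lemma}\label{cc}
Suppose $\bb D\times\bb D$ is $\lambda$-c.c. If a tree order $\lhd$ has no cofinal branch, then it has none after forcing with $\bb D$.
\end{lemma}

\begin{proof}
Suppose $r$ forces that $\dot b$ is a cofinal branch. We choose nodes and conditions by recursion on $\gamma<\lambda$. First choose $r_\gamma\le r$ and a node $u_\gamma$, of higher level than all nodes chosen earlier, with $r_\gamma\Vdash u_\gamma\in\dot b$. The set of nodes that some extension of $r_\gamma$ forces into $\dot b$ is cofinal, so it is not a branch. Hence we can choose incomparable nodes $v_\gamma^0,v_\gamma^1$ and conditions $r_\gamma^0,r_\gamma^1\le r_\gamma$ with $r_\gamma^e\Vdash v_\gamma^e\in\dot b$ for $e<2$.

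There are $\eta<\gamma$ such that $(r_\eta^0,r_\eta^1)$ and $(r_\gamma^0,r_\gamma^1)$ are compatible. Then both $v_\eta^0$ and $v_\eta^1$ are predecessors of $u_\gamma$. So they are comparable, a contradiction.
\end{proof}

\section{Collapses below one supercompact cardinal}

In this section $\kappa<\mu$ is supercompact and $\theta<\kappa$ is regular. For inaccessible $\rho\in(\theta,\kappa)$, let
\[
\bb C_\rho=\Col(\theta,\rho)\times\Col(\rho^{+\omega+1},{<}\kappa).
\]
Let $\bb L=\bb L(\theta,\kappa)$ be the product of all the $\bb C_\rho$, with supports of size less than $\theta$. We omit trivial coordinates from conditions, so $\bb L\subseteq V_\kappa$. This forcing has size $\kappa$, is $\theta$-directed closed, and collapses all cardinals in $(\theta,\kappa)$.

Fix an elementary embedding $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\lambda$ and ${}^\lambda M\subseteq M$. Put $\delta=\sup j[\lambda]$, so that $\delta<j(\lambda)$.

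\begin{lemma}\label{narrow}
If $\theta=\nu^{++}$ with $\nu$ infinite, then $\bb L$ forces $\Nar(\nu)$.
\end{lemma}

\begin{proof}
For $\rho<\kappa$, split the factor $\Col(\rho^{+\omega+1},{<}j(\kappa))$ of $j(\bb L)$ at $\kappa$. This gives $j(\bb L)\cong\bb L\times\bb Q$, where $\bb Q$ is the ${<}\theta$-support product of the remaining factors, and $j(p)$ corresponds to $(p,1)$. The poset $\bb Q$ is $\theta$-closed in $M$, hence in $V$.

Let $K$ be $\bb L$-generic, and let $\langle\lhd_i:i<\nu\rangle\in V[K]$ be a system on $\lambda\times\nu$. Force over $V[K]$ with the full-support product of $\nu^+$ copies of $\bb Q$, obtaining $\langle F_\eta:\eta<\nu^+\rangle$. This forcing is $\theta$-closed, so afterwards $\nu^+$ is still a cardinal and $\cf(\lambda)>\nu^+$.

In $V[K][F_\eta]$, lift $j$ to $j_\eta:V[K]\to M[K\times F_\eta]$. For $i,\zeta<\nu$, let
\[
b^\eta_{i,\zeta}=\{u\in\lambda\times\nu : j(u)\mathrel{j_\eta(\lhd_i)}(\delta,\zeta)\}.
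\]
By elementarity this is a downward closed branch of $\lhd_i$. Since $j$ fixes $\nu$ and its elements, the definition of a system, applied to the levels $j(\alpha)<\delta$, shows the following: for all $\alpha<\lambda$ and $\eta<\nu^+$ there are $i,\zeta,\xi<\nu$ with $(\alpha,\xi)\in b^\eta_{i,\zeta}$.

For each $\alpha$, two values of $\eta$ must give the same triple $(i,\zeta,\xi)$. As $\cf(\lambda)>\nu^+$, there are fixed $\eta\ne\eta'$, $i$ and $\zeta$ for which $b^\eta_{i,\zeta}\cap b^{\eta'}_{i,\zeta}$ is cofinal. Both branches then equal the downward closure of this intersection. By mutual genericity, this cofinal branch lies in $V[K][F_\eta]\cap V[K][F_{\eta'}]=V[K]$.
\end{proof}

\begin{lemma}\label{choose}
Suppose that $\mu=\kappa^{+\omega}$ and that $\Nar(\nu)$ holds for all infinite $\nu<\mu$. Then some $\bb C_\rho$ forces $\Str(\theta)$.
\end{lemma}

\begin{proof}
Otherwise, choose for each $\rho$ a condition $p_\rho\in\bb C_\rho$ and names $\langle\dot\lhd_{\rho,i}:i<\theta\rangle$ that $p_\rho$ forces to be a counterexample. Apply $j$ to this sequence of choices and take the entry at $\rho=\kappa$. Its poset is
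\[
\Col(\theta,\kappa)\times\Col(\lambda,{<}j(\kappa))^M,
\]
whose first factor has size $\kappa$ and whose second factor is $\lambda$-closed. Its condition $p^*$ forces over $M$ that its names $\langle\dot\lhd^*_i:i<\theta\rangle$ form a pointed system on $j(\lambda)\times j(\mu)$.

Note that $j(\mu)=\sup_k j(\kappa^{+k})$. By recursion on $\alpha<\lambda$, choose $(a_\alpha,c_\alpha)\le p^*$, $i_\alpha<\theta$, $k_\alpha<\omega$ and $\xi_\alpha<j(\kappa^{+k_\alpha})$ such that the $c_\alpha$ are decreasing and
\[
(a_\alpha,c_\alpha)\Vdash (j(\alpha),\xi_\alpha)\mathrel{\dot\lhd^*_{i_\alpha}}(\delta,0).
\]
On some unbounded $I\subseteq\lambda$, the triple $(a_\alpha,i_\alpha,k_\alpha)$ has a constant value $(a,i,k)$. Let $\tau=\kappa^{+k}$. For $\alpha<\beta$ in $I$, since predecessors of $(\delta,0)$ are comparable,
\[
(a,c_\beta)\Vdash (j(\alpha),\xi_\alpha)\mathrel{\dot\lhd^*_i}(j(\beta),\xi_\beta).
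\]
By elementarity, for all $\alpha<\beta$ in $I$ there are $\rho$, $q\le p_\rho$ and $\xi,\zeta<\tau$ such that $(\alpha,\xi)\lhd_{\rho,i}^{q}(\beta,\zeta)$.

Thus the $\kappa$ many orders $\lhd^q_{\rho,i}$ with $q\le p_\rho$, restricted to $I\times\tau$, form a system. By $\Nar(\tau)$, one of them has a cofinal branch. The corresponding $q\le p_\rho$ forces that $\dot\lhd_{\rho,i}$ has a cofinal branch, contrary to the choice of $p_\rho$.
\end{proof}

\section{Proof of the theorem}\label{model}

Let $\kappa_1<\kappa_2<\cdots$ be supercompact, and put $\kappa_0=\omega$. Below, $n$ and $m$ range over the positive integers. As in \cite{LH}, we may assume that each $\kappa_n$ remains supercompact after any $\kappa_n$-directed closed forcing. (Iterate Laver's preparations with full support, making the $n$th one $\kappa_{n-1}^+$-directed closed.) In $V$, set
\[
\mu=\sup_n\kappa_n,\qquad \lambda=\mu^+,\qquad \theta_n=\kappa_{n-1}^{++},\qquad \bb L_n=\bb L(\theta_n,\kappa_n).
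\]
Let $G$ be generic for the full-support product $\prod_n\bb L_n$, which is $\aleph_2$-closed. Write $G_n$ for its $n$th coordinate and $G_{>n}$ for its restriction to $\prod_{m>n}\bb L_m$.

We use the following standard fact, seen by forcing with the closed factor first.
\begin{itemize}
\item[$(*)$] If $\chi$ is regular, the product of a forcing of size less than $\chi$ and a $\chi$-closed forcing preserves every statement ``$\cf(\gamma)\ge\chi$''.
\end{itemize}
Splitting the product after coordinate $n$, we see that in $V[G]$ the cardinal $\kappa_n^+$ is preserved and $\cf(\lambda)>\kappa_n$. This holds for all $n$. So $\mu$ is a singular cardinal and $\lambda=\mu^+$ in $V[G]$, and hence in every intermediate model.

\subsection*{Step 1: choosing the collapses}
Let $W_n=V[G_{>n}]$. This is a $\theta_{n+1}$-directed closed extension of $V$. So $\kappa_n$ is supercompact in $W_n$, and $\bb L_n$ and its factors are computed there as in $V$. We check that Lemma~\ref{choose} applies in $W_n$ to $\kappa_n$ and $\theta_n$.

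For each $m>n$, at most three cardinals in $[\kappa_{m-1},\kappa_m)$ survive in $W_n$. Hence $\mu=\kappa_n^{+\omega}$ there. Next let $m\ge n$. Lemma~\ref{narrow}, applied in $W_{m+1}$, shows that $W_m$ satisfies $\Nar(\kappa_m)$. Since $W_n$ is an extension of $W_m$ by a forcing of size at most $\kappa_m$, Lemma~\ref{small} gives $\Nar(\kappa_m)$ in $W_n$. So $W_n$ satisfies $\Nar(\nu)$ for all infinite $\nu<\mu$.

By Lemma~\ref{choose} there is a least inaccessible $\rho_n\in(\theta_n,\kappa_n)$ such that
\[
\bb P_n=\Col(\theta_n,\rho_n)\times\Col(\rho_n^{+\omega+1},{<}\kappa_n)
\]
forces $\Str(\theta_n)$ over $W_n$. The sequence $\langle\rho_n:n\ge1\rangle$ is defined in $V[G]$, but it belongs to $V$, because $G$ adds no countable sequences of ordinals.

\subsection*{Step 2: the model}
In $V$, factor $\bb L_n=\bb P_n\times\bb R_n$, where $\bb R_n$ consists of the coordinates other than $\rho_n$. Let $\bb P=\prod_n\bb P_n$ and $\bb R=\prod_n\bb R_n$, with full support. Since this factorization lies in $V$, the filter $G$ splits as a $V$-generic filter $g\times H\subseteq\bb P\times\bb R$.

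For $r,s\in\bb R$, write $s\le^* r$ if $s(n)\le r(n)$ for all but finitely many $n$. The identity map $(\bb R,\le)\to(\bb R,\le^*)$ is a projection: if $s\le^*r$, then changing finitely many coordinates of $s$ gives an $s'\le r$ with $s'\le^*s$. The filter induced by $H$ is
\[
H^*=\{r\in\bb R : r\restriction(m,\omega)\in H_{>m}\text{ for all sufficiently large }m\}.
\]
Our model is
\[
N=V[g][H^*].
\]
By the factor theorem for projections, applied over $V[g]$, the model $N$ is a generic extension of $V$ by $\bb P\times(\bb R,\le^*)$, and $V[G]=N[H]$ is a generic extension of $N$ by the quotient $\bb D=(H^*,\le)$.

\subsection*{Step 3: finding branches in $V[G]$}
Let
\[
N_n=W_n[g_n][g_1\times\dots\times g_{n-1}].
\]
The filter $g_n$ is a coordinate of $G_n$, so it is $\bb P_n$-generic over $W_n$. Thus $W_n[g_n]$ satisfies $\Str(\theta_n)$. The remaining forcing has size at most $\kappa_{n-1}$, so $N_n$ also satisfies $\Str(\theta_n)$, by Lemma~\ref{small}.

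The model $N_n$ contains $g$. It also contains $H^*$, which can be computed from $H_{>n}$. Therefore
\[
N\subseteq N_n\subseteq V[G]\qquad\text{for every }n.
\]
A pointed system in $N$ on $\lambda\times\mu$ with at most $\theta_n$ orders is still such a system in $N_n$. So it has a cofinal branch in $N_n$, and hence in $V[G]$.

\subsection*{Step 4: bringing branches back to $N$}
In $V[G]$, the poset $\bb D$ is the union of the $\mu$ many sets
\[
\{t^\frown s : s\in H_{>m}\}\qquad(m\ge1,\ t\in\bb R_1\times\dots\times\bb R_m).
\]
Each of these sets is directed, because $H_{>m}$ is a filter. Hence $\bb D\times\bb D$ is also a union of $\mu$ directed sets in $V[G]$. As $\lambda$ is a cardinal in $V[G]$, the poset $\bb D\times\bb D$ has no antichain of size $\lambda$ there, and so has none in $N$.

By Lemma~\ref{cc}, applied in $N$, each system considered in Step 3 already has a cofinal branch in $N$. Thus $N$ satisfies $\Str(\theta_n)$ for every $n$, and $\lambda$ has the strong system property in $N$.

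\subsection*{Step 5: counting cardinals}
Successors in this step are computed in $V$. Since $g_n\in N$, the cardinals of $N$ in $[\theta_n,\theta_{n+1})$ are among
\[
\theta_n,\qquad \rho_n^{+\gamma}\ \ (1\le\gamma\le\omega+1),\qquad \kappa_n,\qquad\kappa_n^+ .
\]
On the other hand, $N_n$ is an extension of $V$ by the product of
\[
\prod_{m<n}\bb P_m\times\Col(\theta_n,\rho_n)
\qquad\text{and}\qquad
\Col(\rho_n^{+\omega+1},{<}\kappa_n)\times\prod_{m>n}\bb L_m .
\]
The first has size $\rho_n$ and the second is $\rho_n^{+\omega+1}$-closed. By $(*)$, each $\rho_n^{+k}$ with $1\le k<\omega$ is a cardinal in $N_n$, hence in $N$.

So the cardinals of $N$ in each interval $[\theta_n,\theta_{n+1})$ have order type at least $\omega$ and at most $\omega+4$. These intervals partition $[\aleph_2,\mu)$. Therefore $\mu=\aleph_{\omega^2}$ and $\lambda=\aleph_{\omega^2+1}$ in $N$.

Finally, by Lemma~\ref{small}, any forcing of size less than $\mu$ over $N$ preserves $\Str(\theta_n)$ for all large $n$, and so preserves the strong system property at $\lambda$. A $\lambda$-tree is a strong system with one order, so the last assertion of the theorem follows. \qed

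\end{document}
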